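# Beyond the Kalvoda–Šťovíček matrices: two extensions and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalvoda and Šťovíček diagonalized a three-parameter family of weighted Hankel matrices containing the Hilbert matrix. We extend their theorem to a four-parameter family with an explicit singular value decomposition, and to a $q$-deformation diagonalized by Askey–Wilson polynomials. We then prove a converse. A bounded, totally positive weighted Hankel operator that has some continuous spectrum and commutes with *any* Jacobi operator belongs to one of four explicitly diagonalizable families. One of these families is new.

## 1. Previous work and new results

A *weighted Hankel matrix* has entries $H_{mn}=w_mw_nh_{m+n}$, $m,n\ge0$. A *Jacobi matrix* is real, symmetric and tridiagonal, with nonzero off-diagonal entries. A *Jacobi operator* is a self-adjoint realization of one on $\ell^2$.

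Building on Rosenblum's diagonalization of the Hilbert matrix [R], Kalvoda and Šťovíček [KS] used a commuting Jacobi matrix to diagonalize
$$B(a,b,c)_{mn}=\frac{\Gamma(m+n+a)}{\Gamma(m+n+b+c)}\sqrt{\frac{\Gamma(m+b)\Gamma(m+c)\Gamma(n+b)\Gamma(n+c)}{\Gamma(m+a)\,m!\;\Gamma(n+a)\,n!}}$$
for $a,b,c>0$ with $a<b+c$.

The strongest later results I know are due to Štampach and Šťovíček.

- They diagonalized further families using Laguerre, Meixner, Meixner–Pollaczek, Hermite and dual Hahn polynomials [SS1], Stieltjes–Carlitz polynomials [SS3], and Al-Salam–Chihara and continuous $q$-Laguerre polynomials [SS4].
- They found all *unweighted* Hankel matrices commuting with a Jacobi matrix *from the hypergeometric Askey scheme* [SS2]. They wrote there that a general characterization "seems to be out of reach at the moment".
- They asked in [SS4] whether a quantum Hilbert matrix can be diagonalized through the $q$-Askey scheme.

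Throughout, $0<q<1$, $\rho=q^{1/2}$ and $y=z+z^{-1}$. We write $(x)_n=\prod_{i=0}^{n-1}(1-xq^i)$ and $(x_1,x_2,\dots)_n=(x_1)_n(x_2)_n\cdots$. The ordinary rising factorial is $[x]_n$, and $\Gamma(u\pm v)=\Gamma(u+v)\Gamma(u-v)$.

### Two extensions

**Theorem 1.** Let $\alpha,\delta>0$. Let $\beta,\gamma$ be real or complex conjugate, and suppose $\alpha+\beta$, $\alpha+\gamma$, $\delta+\beta$, $\delta+\gamma$, $\beta+\gamma$ have positive real parts. Put
$$\Lambda_{mn}=\omega_m(\alpha)\,\omega_n(\delta)\frac{\Gamma(m+n+\beta+\gamma)}{\Gamma(m+n+\alpha+\beta+\gamma+\delta)},\qquad \omega_m(\alpha)=\sqrt{\frac{\Gamma(m+\alpha+\beta)\Gamma(m+\alpha+\gamma)}{m!\,\Gamma(m+\beta+\gamma)}}.$$
With the explicit unitaries of §3, $U_\alpha\Lambda U_\delta^{-1}$ is multiplication by
$$\sigma(x^2)=\frac{\sqrt{\Gamma(\alpha\pm ix)\,\Gamma(\delta\pm ix)}}{\Gamma(\alpha+\delta)}.$$
The spectrum of $|\Lambda|$ is simple. It consists of the absolutely continuous part $[0,\sigma(0)]$ and the eigenvalues $\sigma(-(e+k)^2)$, where $e\in\{\beta,\gamma\}$, $k\in\mathbb Z_{\ge0}$ and $e+k<0$.

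The main theorem of [KS] is the case $\alpha=\delta=(b+c-a)/2$, $\beta=b-\alpha$, $\gamma=c-\alpha$.

Call a list of parameters *admissible* if its nonreal members occur in conjugate pairs and no product of two members lies in $[1,\infty)$.

**Theorem 2.** Let $0\le\alpha<1$ and let $(\alpha,\beta,\gamma,-\rho)$ be admissible. Put
$$G_{mn}=g_mg_n\frac{(\beta\gamma)_{m+n}}{(\alpha^2\beta\gamma)_{m+n}}\prod_{i=0}^{|m-n|-1}\frac{\alpha+\rho q^i}{1+\alpha\rho q^i},$$
$$g_m=\sqrt{\frac{(\alpha\beta,\alpha\gamma,-\alpha\rho)_m\,(-\alpha\beta\gamma\rho)_{2m}}{(q,\beta\gamma,-\beta\rho,-\gamma\rho,-\alpha\beta\gamma\rho q^{m-1})_m}}.$$
In the basis of orthonormal Askey–Wilson polynomials with parameters $(\alpha,\beta,\gamma,-\rho)$, $G$ is the matrix of multiplication by
$$f(y)=\frac{(\alpha^2,\alpha\beta,\alpha\gamma,-\alpha\beta\gamma\rho)_\infty}{(\alpha^2\beta\gamma,-\alpha\rho,-\beta\rho,-\gamma\rho)_\infty}\cdot\frac{(-\rho z,-\rho/z)_\infty}{(\alpha z,\alpha/z)_\infty}.$$
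Its spectrum is simple. It consists of the absolutely continuous part $[f(-2),f(2)]$ and the eigenvalues $f(eq^k+e^{-1}q^{-k})$, where $e\in\{\beta,\gamma\}$, $k\in\mathbb Z_{\ge0}$ and $|eq^k|>1$.

If $\alpha=q^{(b+c-a)/2}$, $\beta=q^b/\alpha$ and $\gamma=q^c/\alpha$, then $G\to B(a,b,c)/B(a,b,c)_{00}$ entrywise as $q\to1$. Thus Theorem 2 deforms the whole family of [KS]. In particular, it gives an explicitly diagonalizable quantum Hilbert matrix.

**Corollary 3.** Let $\theta,\tau>0$. Choose the elliptic modulus $k$ with $\pi K'/K=\tau$, and let $k'=\sqrt{1-k^2}$. The matrix
$$Q_{mn}=\frac{2\tau\sqrt{\cosh((2m+\theta)\tau)\cosh((2n+\theta)\tau)}}{\sinh((2m+\theta)\tau)+\sinh((2n+\theta)\tau)}$$
has simple absolutely continuous spectrum $[2k'K',2K']$. The rest of its spectrum is empty if $\theta\ge\frac12$, and is the single eigenvalue $2K'/\operatorname{sn}(2\theta K',k')$ if $\theta<\frac12$.

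As $\tau\to0$, the entries tend to $1/(m+n+\theta)$, the interval to $[0,\pi]$, and the eigenvalue to $\pi/\sin\pi\theta$.

### The classification

Call $H$ *totally positive* if $w_j>0$ and $h_n=\int t^n\,d\mu(t)$ for a positive measure $\mu$ on $[0,\infty)$ with infinite support. By the beta integral, every $B(a,b,c)$ is totally positive.

For a Jacobi matrix $J$ put $\varepsilon_j=J_{j,j+1}$ and
$$A_j=\varepsilon_j\frac{w_{j+1}}{w_j},\qquad D_j=J_{jj},\qquad C_{j+1}=\varepsilon_j\frac{w_j}{w_{j+1}},\qquad C_0=0.$$
Then
$$\varepsilon_j^2=A_jC_{j+1},\qquad w_{j+1}^2/w_j^2=A_j/C_{j+1}.\tag{1}$$
The next two theorems assume nothing about the form of $J$ or of the weights.

**Theorem 4.** Suppose $H$ is totally positive and $HJ=JH$ as matrices. Then one of the following holds.

- **(P)** $A_j,D_j,C_j$ are polynomials in $j$, and their largest degree is $2$ or $4$.
- **(E)** For some $q\in(0,1)$, they are linear combinations of $1,q^{\pm j},q^{\pm2j}$.

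**Theorem 5.** Let $H$ be a bounded, totally positive weighted Hankel operator whose eigenvectors do not span a dense subspace of $\ell^2$. Suppose $HJ\subset JH$ for some Jacobi operator $J$. Then $H$ is a positive multiple of one of the following.

- **(I)** $B(a,b,c)$, where $0<a<b+c$ and $b,c$ are positive or complex conjugate.
- **(II)** The matrix $2^{-m-n}[a]_{m+n}\big/\sqrt{m!\,[a]_m\,n!\,[a]_n}$, where $a>0$.
- **(III)** A matrix with $w_n=q^{n(n-1)/2}/\sqrt{(q,\beta\gamma)_n}$ and with $h$ a nonzero real solution of
$$h_{n+1}+(\beta+\gamma)h_n+(\beta\gamma-q^{1-n})h_{n-1}=0\qquad(n\ge1).\tag{2}$$
Here $(\beta,\gamma)$ is admissible.
- **(IV)** The matrix
$$\frac{q^{(m-n)^2/2}\,(\beta\gamma)_{m+n}}{\sqrt{(q,\beta\gamma,-\rho\beta,-\rho\gamma)_m\,(q,\beta\gamma,-\rho\beta,-\rho\gamma)_n}},$$
where $(\beta,\gamma,-\rho)$ is admissible.

Conversely, each listed matrix is a bounded weighted Hankel operator with nonempty absolutely continuous spectrum. Each is a function of a Jacobi operator from the Askey or $q$-Askey scheme.

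Family (II) is from [SS1], and (III) extends the Al-Salam–Chihara family of [SS4]. Family (IV) is new, apart from the case $\beta=\rho$ or $\gamma=\rho$, which is the continuous $q$-Laguerre matrix of [SS4].

**Corollary 6.** If $H$ in Theorem 5 is an unweighted Hankel operator, then it is a multiple of $\big(1/(m+n+\theta)\big)$ for some $\theta>0$.

## 2. A product formula

We use the following standard facts ([AW]; [KLS, §14.1]). The Askey–Wilson polynomial
$$p_n(y;a,b,c,d)=a^{-n}\sum_{i=0}^n\frac{(q^{-n},abcdq^{n-1},az,a/z)_i\,q^i}{(q)_i}\,(abq^i,acq^i,adq^i)_{n-i}\tag{3}$$
is a symmetric polynomial in $a,b,c,d$. Its leading coefficient in $y$ is $(abcdq^{n-1})_n$.

There is a linear functional $\mathcal L_{a,b,c,d}$ on polynomials in $y$, symmetric and rational in the parameters, with $\mathcal L(1)=1$ and
$$\mathcal L_{a,b,c,d}\big((dz,d/z)_k\,P\big)=\frac{(ad,bd,cd)_k}{(abcd)_k}\,\mathcal L_{a,b,c,dq^k}(P),\tag{4}$$
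$$\mathcal L_{a,b,c,d}(y^ip_m)=\begin{cases}0,&i<m,\\ (q,ab,ac,ad,bc,bd,cd)_m/(abcd)_{2m},&i=m.\end{cases}\tag{5}$$

For admissible parameters, $\mathcal L$ is integration against a probability measure $\mu_{a,b,c,d}$ [AW, Theorems 2.4–2.5]. Put
$$W(z)=\frac{(q,ab,ac,ad,bc,bd,cd)_\infty\,(z^2,z^{-2})_\infty}{(abcd)_\infty\prod_{e\in\{a,b,c,d\}}(ez,e/z)_\infty}.$$
On $y=2\cos\varphi$, $0<\varphi<\pi$, the measure is $W(e^{i\varphi})\,d\varphi/2\pi$. It also has an atom at each point $z=eq^k$ with $|eq^k|>1$, whose mass is the residue of $W(z)/z$ there.

**Lemma 7.** If $dd'=q$, then
$$\mathcal L_{\alpha,\beta,\gamma,\delta}\big(p_m(y;\alpha,\beta,\gamma,d)\,p_n(y;\delta,\beta,\gamma,d')\big)=(\alpha\beta,\alpha\gamma)_m(\delta\beta,\delta\gamma)_n\frac{(\beta\gamma)_{m+n}}{(\alpha\beta\gamma\delta)_{m+n}}\,E_{mn},$$
where
$$E_{mn}=q^{-mn}\prod_{i=0}^{m-1}(\delta q^n-dq^i)\prod_{i=0}^{n-1}(\alpha q^m-d'q^i).$$

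I claim no priority for this identity as a special-function formula.

*Proof.* We may take $\alpha,\beta,\gamma,\delta$ generic and, by symmetry, $n\ge m$. After multiplication by $d^n$, both sides are polynomials in $d$ of degree at most $m+n$. We compare them at $m+n+1$ points.

Let $d=\delta q^k$ with $n-m<k\le n$. The right side vanishes. For the left side there are two cases.

- If $k\le0$, then by (4) it is a multiple of $\mathcal L_{\alpha,\beta,\gamma,d}\big(p_m\cdot(dz,d/z)_{-k}\,p_n\big)$. This vanishes by (5), since $n-k<m$.
- If $k\ge1$, then $\delta d'=q^{1-k}$, so the terms $i<k$ in (3) for $p_n$ vanish. Hence $p_n=(\delta z,\delta/z)_kP$ with $\deg P\le n-k<m$. By (4), the left side is a multiple of $\mathcal L_{\alpha,\beta,\gamma,d}(p_mP)=0$.

This argument did not use $n\ge m$. Exchanging the two polynomials therefore gives $n$ more common zeros, at $d'=\alpha q^k$ with $m-n<k\le m$.

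Finally take $d=\delta q^k$ with $k=n-m$. Again $p_n=(\delta z,\delta/z)_kP$. Now $P$ has degree $m$ and leading coefficient $(\beta\gamma q^m)_n(-\delta)^{-k}q^{-k(k-1)/2}$. By (4) and (5), the left side equals
$$\frac{(q,\alpha\beta,\alpha\gamma)_m\,(\alpha\delta,\beta\delta,\gamma\delta)_n\,(\beta\gamma)_{m+n}}{(\alpha\beta\gamma\delta)_{m+n}}\,(-\delta)^{-k}q^{-k(k-1)/2}.$$
At this point $E_{mn}=(q)_m(\alpha\delta)_n(-\delta)^{-k}q^{-k(k-1)/2}$, so the two sides agree. ∎

## 3. The diagonalizations

**Proof of Theorem 2.** Take $\delta=\alpha$ and $d=d'=-\rho$ in Lemma 7. For $m=n+k$ with $k\ge0$,
$$\prod_{i<n}(\alpha q^m+\rho q^i)=q^{n^2/2}\frac{(-\alpha\rho)_m}{(-\alpha\rho)_k},$$
$$\prod_{i<m}(\alpha q^n+\rho q^i)=q^{n^2/2+nk}(-\alpha\rho)_n\prod_{i<k}(\alpha+\rho q^i).$$
Hence
$$E_{mn}=(-\alpha\rho)_m(-\alpha\rho)_n\prod_{i<k}\frac{\alpha+\rho q^i}{1+\alpha\rho q^i}.$$

Let $\hat p_m$ be the orthonormal polynomials of $\mu_{\alpha,\beta,\gamma,-\rho}$. They form a basis because the measure has compact support. Dividing the identity by the norms obtained from (5) gives
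$$G_{mn}=\int\hat p_m\hat p_n\,d\mu_{\alpha,\beta,\gamma,\alpha}.$$

The quotient of the two weights $W$ is $f$, which is a positive constant times
$$\prod_{i\ge0}\frac{1+\rho q^iy+q^{2i+1}}{1-\alpha q^iy+\alpha^2q^{2i}}.$$
By admissibility, the supports lie in $(-\rho-\rho^{-1},\alpha+\alpha^{-1})$, with right endpoint $\infty$ if $\alpha=0$. On this interval $f$ is analytic, with $f>0$ and $f'>0$. Thus $\mu_{\alpha,\beta,\gamma,\alpha}=f\,\mu_{\alpha,\beta,\gamma,-\rho}$, atoms included. So $G$ is multiplication by $f$, and the spectral statements follow from $f'>0$. ∎

**Proof of Corollary 3.** Take $\alpha=\gamma=\rho=e^{-\tau}$ and $\beta=q^{\theta-1/2}$. Then $g_m^2=(1+q^{2m+\theta})/(1+q^\theta)$, and the other two factors of $G_{mn}$ are $(1-q^\theta)/(1-q^{m+n+\theta})$ and $1/\cosh((m-n)\tau)$. Hence $Q=\tau\coth(\theta\tau)\,G$.

By the product formula for $\operatorname{dn}$ with nome $\rho$, the multiplier of $Q$ at $z=e^{i\varphi}$ is
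$$\tau\,\frac{(q)_\infty^2}{(-q)_\infty^2}\,\frac{(-\rho z,-\rho/z)_\infty}{(\rho z,\rho/z)_\infty}=2K'\operatorname{dn}(K\varphi/\pi,k).$$
An atom exists exactly when $\theta<\frac12$, and it lies at $z=\beta$. The value there is $2K'\operatorname{dn}(iK'(1-2\theta),k)=2K'/\operatorname{sn}(2\theta K',k')$. ∎

**Proof of Theorem 1.** We use the orthogonality relations of the Wilson polynomials and of the continuous dual Hahn polynomials $S_m$ ([W]; [KLS, §§9.1, 9.3]). They involve a positive measure $\nu$ in the variable $x^2$ that depends only on $\beta,\gamma$. It equals
$$\frac1{2\pi}\left|\frac{\Gamma(\beta+ix)\Gamma(\gamma+ix)}{\Gamma(2ix)}\right|^2dx\qquad(x>0),$$
plus residue masses at the points $x^2=-(e+k)^2$ listed in the theorem.

The continuous dual Hahn relation says that
$$U_\alpha e_m=\frac{\sqrt{\Gamma(\alpha\pm ix)}\;S_m(x^2;\alpha,\beta,\gamma)}{\sqrt{m!\,\Gamma(m+\alpha+\beta)\Gamma(m+\alpha+\gamma)\Gamma(m+\beta+\gamma)}}$$
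defines a unitary $U_\alpha:\ell^2\to L^2(\nu)$. Wilson's integral says that $\Gamma(\alpha\pm ix)\Gamma(\delta\pm ix)\,\nu$ has total mass
$$Z=\frac{\Gamma(\alpha+\beta)\Gamma(\alpha+\gamma)\Gamma(\alpha+\delta)\Gamma(\beta+\gamma)\Gamma(\beta+\delta)\Gamma(\gamma+\delta)}{\Gamma(\alpha+\beta+\gamma+\delta)}.$$
Let $\mathcal W$ denote integration against this measure divided by $Z$.

Apply Lemma 7 with parameters $q^\alpha,q^\beta,q^\gamma,q^\delta$ and $d=d'=-\rho$. Put $y=2-(1-q)^2x^2$ and let $q\to1$. Then:

- by (3), $(1-q)^{-2m}p_m\to2^mS_m$ coefficientwise;
- $E_{mn}\to2^{m+n}$;
- $\mathcal L\to\mathcal W$ on polynomials in $x^2$, because (4) with $P=1$ tends to Wilson's integral with $\delta$ replaced by $\delta+k$.

Therefore
$$\mathcal W\big(S_m(x^2;\alpha,\beta,\gamma)S_n(x^2;\delta,\beta,\gamma)\big)=\frac{[\alpha+\beta]_m[\alpha+\gamma]_m[\delta+\beta]_n[\delta+\gamma]_n[\beta+\gamma]_{m+n}}{[\alpha+\beta+\gamma+\delta]_{m+n}}.$$
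After normalization this reads $\int\sigma\,(U_\alpha e_m)(U_\delta e_n)\,d\nu=\Lambda_{mn}$.

Finally, $\Gamma(\alpha\pm ix)=\Gamma(\alpha)^2\prod_{k\ge0}\big(1+x^2/(\alpha+k)^2\big)^{-1}$. So $\sigma$ is positive, has negative derivative, and tends to $0$ on $x^2>-\min(\alpha,\delta)^2$. This half-line contains the support of $\nu$, and the spectral statements follow. ∎

## 4. Proof of Theorem 4

Identify $V=(A,D,C)\in\mathbb C^3$ with the polynomial $V(t)=At^2+Dt+C$. For $n\ge1$ put
$$\langle V\rangle_n=Ah_{n+1}+Dh_n+Ch_{n-1}=\int t^{n-1}V(t)\,d\mu(t).$$
With $v_j=(A_j,D_j,C_j)$, the relation $HJ=JH$ reads
$$\langle v_j-v_k\rangle_{j+k}=0\qquad(j\ne k).\tag{6}$$
This reformulation appears in [SS1]. Zhedanov [Z] solved its two-term analogue, in which $C_j$ and $D_j$ are present but $A_j$ is not.

We need three facts about the moments.

**(M1)** If $\langle V\rangle_n=0$ for three consecutive $n$, then $V=0$. Indeed, $V$ is then orthogonal to $1,t,t^2$, hence to itself, with respect to a measure $t^{n-1}\mu$ of infinite support.

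**(M2)** If $V\neq0$, then $\langle V\rangle_n\ne0$ for large $n$, and $\langle V\rangle_n/|\langle V\rangle_n|$ converges. To see this, let $R\in(0,\infty]$ be the supremum of the support of $|V|\mu$. The probability measures proportional to $t^{n-1}|V|\mu$ concentrate at $R$ and give no mass to zeros of $V$. Off those zeros, $V/|V|$ has a limit as $t\to R$ with $t\le R$.

**(M3)** The ratios $r_n=h_{n+1}/h_n$ increase strictly to $\sup\operatorname{supp}\mu$. This is the standard consequence of the Cauchy–Schwarz inequality.

### Step 1: $v$ is an exponential polynomial

Let $\mathcal S$ be the space of $\mathbb C^3$-valued sequences that satisfy (6) for all large $j,k$, where sequences that eventually agree are identified. By (M1), a solution on a tail vanishes if three consecutive terms vanish. Hence $\dim\mathcal S\le9$.

The operator $(Mv)_j=v_{j+1}+v_{j-1}$ preserves $\mathcal S$, because
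$$(Mv)_j-(Mv)_k=(v_{j+1}-v_{k-1})+(v_{j-1}-v_{k+1})$$
and both pairs of indices sum to $j+k$. So a nonzero polynomial in $M$ annihilates $v$ in $\mathcal S$. Thus, for $j\ge j_0$, the vector $v_j$ equals a finite sum
$$\tilde v_j=\sum_{\lambda\neq0}\lambda^jP_\lambda(j)$$
with vector-valued polynomials $P_\lambda$.

For fixed $n$, the function $j\mapsto\langle\tilde v_j-\tilde v_{n-j}\rangle_n$ is an exponential polynomial whose order is bounded independently of $n$. It vanishes for $j_0\le j\le n-j_0$. So it vanishes identically when $n$ is large.

Comparing with (6), we get $\langle v_j-\tilde v_j\rangle_n=0$ for each fixed $j\geq0$ and all large $n$. By (M1), $v_j=\tilde v_j$ for *all* $j\ge0$. Separating the exponentials gives, for large $n$, the polynomial identities in $j$
$$\lambda^n\langle P_\lambda(j)\rangle_n=\langle P_{1/\lambda}(n-j)\rangle_n.\tag{7}$$

### Step 2: consequences of (7)

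Suppose $P_\lambda\ne0$. By (M1), $P_{1/\lambda}$ has the same degree. The leading coefficients give
$$\lambda^n\langle V_+\rangle_n=\langle V_-\rangle_n,\qquad V_\pm\ne0.\tag{8}$$
By (M2), $(\lambda/|\lambda|)^n$ converges, so $\lambda>0$. In particular, all $P_\lambda$ are real.

For $\lambda=1$, expanding (7) around $j=n/2$ gives
$$\langle P_1^{(i)}(n/2)\rangle_n=0\qquad(i\text{ odd}).\tag{9}$$
If $P_1(j)=V_Nj^N+V_{N-1}j^{N-1}+\cdots$ has degree $N\ge1$, then $N$ is even by (M1), and
$$Nn\langle V_N\rangle_n=-2\langle V_{N-1}\rangle_n.\tag{10}$$

If $q<1$ and $P_q$ is nonconstant, differentiate (7) in $j$ until it is linear. Its two coefficients give vectors $W_\pm\ne0$ and $X_\pm$ with
$$q^n\langle W_+\rangle_n=-\langle W_-\rangle_n,\qquad n\langle W_-\rangle_n=q^n\langle X_+\rangle_n-\langle X_-\rangle_n.\tag{11}$$

### Step 3: some base $\lambda\ne1$ occurs

We show that all bases in $(0,1)$ lie in one set $\{p,p^2\}$, and that (10) and (11) are impossible. This gives (E). Let $q\in(0,1)$ be any base that occurs.

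*Suppose $\mu$ has bounded support.* Put $\Sigma=\operatorname{supp}\mu\setminus\{0\}$. By (8) and the Weierstrass theorem, on $(0,\infty)$ the measure $V_-\mu$ is the image of $qV_+\mu$ under $t\mapsto qt$. So for $t\in\Sigma$:

- $t/q\in\Sigma$ unless $V_-(t)=0$;
- $qt\in\Sigma$ unless $V_+(t)=0$.

Since $\Sigma$ is bounded, it lies in at most two progressions $\{t_0q^i:i\ge0\}$ starting at zeros of $V_-$. Near $0$, it therefore coincides with a union $\Sigma'$ of one or two cosets of $q^{\mathbb Z}$.

The set $\Sigma'$ is determined by $\Sigma$, so it does not depend on the choice of base. Its multiplicative stabilizer is a discrete group $p^{\mathbb Z}$ with $p<1$. If $q=p^i$, then $\Sigma'$ contains at least $i$ cosets of $q^{\mathbb Z}$. Hence $i\le2$.

The left sides of (10) and of the second equation in (11) are asymptotic to $cnt_1^n$ with $c\ne0$. Their right sides are moments of signed measures carried by the decreasing sequence $\Sigma\cup q\Sigma$. Such moments either vanish or are asymptotic to $c't_2^n$. So neither equation can hold.

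*Suppose $\mu$ has unbounded support.* Then $r_n\to\infty$, so $|\langle V\rangle_n|\asymp h_{n-1+\deg V}$ for $V\neq0$. In (8), $i=\deg V_+-\deg V_-$ must be $1$ or $2$. Monotonicity of $r_n$ then gives $r_n\asymp p^{-n}$ with $q=p^i$. Here $p$ depends only on $h$.

Every quotient $\langle V\rangle_n/\langle W\rangle_n$ is now either bounded or grows exponentially. This excludes (10). From (11) we would get
$$n=-\frac{\langle X_+\rangle_n}{\langle W_+\rangle_n}-\frac{\langle X_-\rangle_n}{\langle W_-\rangle_n}.$$
If $\deg W_+=2$, the first quotient is bounded, so this is impossible. Otherwise $\deg W_+=1$ and $\deg W_-=0$. The first equation of (11) then makes $r_n$ affine in $q^{-n}$. So $n$ would be a rational function of $q^n$, which is also impossible.

### Step 4: only $\lambda=1$ occurs

Now $v_j=P_1(j)$, which is nonconstant because $C_0=0\ne C_1$. Suppose its degree is $N\ge6$. Put $X=P_1^{(N-5)}$, of degree $5$.

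By (10) and (M1), $V_N$ and $V_{N-1}$ are linearly independent. So in a suitable basis of $\mathbb C^3$ the components of $X$ have degrees $5$, $4$ and $e\le3$, or the third component is zero. By (9), the values of $X,X'',X''''$ at $n/2$ lie in the kernel of $\langle\cdot\rangle_n$.

If the third component is zero, $X(n/2)$ and $X''(n/2)$ span a fixed plane for large $n$. This contradicts (M1). Otherwise the leading coefficient of $\det(X,X'',X'''')$ is a nonzero multiple of
$$\det\begin{pmatrix}1&20&120\\1&12&24\\1&e(e-1)&0\end{pmatrix}=96\,\big(e(e-1)-10\big)\ne0.$$
Then $\langle\cdot\rangle_n$ vanishes identically for large $n$, which is absurd. Hence $N\in\{2,4\}$, and (P) holds. ∎

## 5. Proof of Theorem 5

### 5.1 The four families are diagonalizable

Family (I) is Theorem 1 with $\alpha=\delta$.

Family (II) is multiplication by $2^ae^{-x}$ in the orthonormal Laguerre basis for the weight $x^{a-1}e^{-x}$ [SS1, Theorem 1].

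Family (IV) is Theorem 2 with $\alpha=0$. It is weighted Hankel because $(m-n)^2/2=m^2+n^2-(m+n)^2/2$. It is totally positive when $0\le u=\beta\gamma<1$, since
$$q^{-n^2/2}(u)_n=(u)_\infty\sum_{k\ge0}\frac{u^k}{(q)_k}\,q^{kn-n^2/2}$$
is a positive combination of log-normal moment sequences.

For (III), let $J$ be the Al-Salam–Chihara operator, with
$$J_{jj}=(\beta+\gamma)q^j,\qquad \varepsilon_j=\sqrt{(1-q^{j+1})(1-\beta\gamma q^j)}.$$
Its spectral measure is $\mu_{\beta,\gamma,0,0}$. Let $\Theta$ be the two-dimensional space of entire functions of $y$ spanned by
$$\sum_{k\text{ even}}q^{k^2/4}z^k\qquad\text{and}\qquad\sum_{k\text{ odd}}q^{k^2/4}z^k.$$
These are exactly the functions that are multiplied by $q^{-1}z^{-2}$ under $z\mapsto qz$. We claim that the matrices (III) are exactly the $f(J)$ with $f\in\Theta$ real and nonzero.

The function $f_\beta=(\beta z,\beta/z,qz/\beta,q/(\beta z))_\infty$ lies in $\Theta$. By [SS4, Theorem 3], for generic $\beta,\gamma\in(0,1)$ the quantity $f_\beta(J)_{mn}/(w_mw_n)$ depends only on $m+n$. By symmetry the same holds for $f_\gamma$. These two functions span $\Theta$, so it holds for every $f\in\Theta$.

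Let $L$ be the bounded tridiagonal matrix with diagonals $1$, $J_{jj}$, $\varepsilon_j^2$, and let $p_m=p_m(y;\beta,\gamma,0,0)$. Then
$$\frac{f(J)_{mn}}{w_mw_n}=q^{-\binom m2-\binom n2}\,\big((fp_mp_n)(L)\big)_{00}.$$
The right side is entire in $(\beta,\gamma)$. So it depends only on $m+n$ for all parameters.

Since $f(J)$ commutes with $J$, equation (6) with $k=0$ gives (2). The map $f\mapsto f(J)$ is injective, and the solution space of (2) is two-dimensional. This proves the claim. A nonzero $f\in\Theta$ is nonconstant, so $f(J)$ has nonempty absolutely continuous spectrum.

### 5.2 Reductions

Now let $H$ and $J$ satisfy the hypotheses. Eigenvalues of $J$ are simple, so every eigenvector of $J$ is an eigenvector of $H$. Hence **$J$ does not have pure point spectrum**. We use two standard sufficient conditions for pure point spectrum.

**(F1)** For every real $\lambda$, the recurrence
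$$\varepsilon_j\psi_{j+1}+(D_j-\lambda)\psi_j+\varepsilon_{j-1}\psi_{j-1}=0\qquad(j\ge1)\tag{12}$$
has a nonzero $\ell^2$ solution.

In the limit-circle case the spectrum is discrete. In the limit-point case an $\ell^2$ solution is subordinate. By [KP], the spectral measure is then carried by those $\lambda$ for which this solution also satisfies the equation at $j=0$. These $\lambda$ are eigenvalues.

**(F2)** $|D_j|\to\infty$ and $|\varepsilon_j|+|\varepsilon_{j-1}|=o(|D_j|)$.

Here $J$ is a relatively compact perturbation of its diagonal, so it has compact resolvent.

We may replace $J$ by $c_1J+c_2$ with real $c_1\neq0$ and $c_2$. We may also rescale $(w_j,h_n)$ to $(\kappa^{-j}w_j,\kappa^nh_n)$ with $\kappa>0$, which does not change $H$. We now treat the two cases of Theorem 4.

### 5.3 Case (P)

By (1), we may assume that the polynomials $A_j$ and $C_j$ have positive leading coefficients. Write $V_N=(A,D,C)$ and $V_{N-1}=(A',D',C')$, so that $A,C\ge0$. By (M3), the right side of (10) is $O(h_{n+1})$. Hence $A>0$ forces $D<0$.

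If $D=0$, then $A=0$, $C>0$ and $A'\ge0$, and (10) becomes
$$\frac{NCn+2C'}{r_{n-1}}+2A'r_n=-2D'.$$
This forces $D'<0$, then $r_n\to\infty$, and then $A'=0$.

So, whether or not $D=0$, the degree $\ell$ of $D_j$ satisfies $\ell\ge N-1$ and $\deg\varepsilon_j^2\le2\ell$. By (F2), $\deg\varepsilon_j^2=2\ell$. We therefore have expansions in powers of $1/j$:
$$\frac{D_j-\lambda}{\varepsilon_j}=F_0+\frac{F_1}j+\cdots,\qquad\frac{\varepsilon_{j-1}}{\varepsilon_j}=1-\frac\ell j+\cdots.$$
By the Birkhoff–Adams theorem [WL], equation (12) has a nonzero solution of size

- $O(j^{-\ell/2})$ if $F_0^2\ne4$;
- $O(j^{1/4-\ell/2})$ if $F_0^2=4$ and $F_0F_1\ne-2\ell$;
- $O(j^{1/2-\ell/2})$ if $F_0^2=4$ and $F_0F_1=-2\ell$.

For $\ell\ge2$, the numbers $F_0,F_1$ do not depend on $\lambda$. So (F1) leaves two possibilities: either $\ell=1$, or $\ell=2$ with $F_0^2=4$ and $F_0F_1=-4$. In both, $N=2$.

**The case $\ell=1$.** Here $A_j$ is constant and $C_j=Cj(j+a-1)$. Equation (6) with $k=0$ shows that $r_n$ is a positive multiple of $n+a$, so $a>0$. By (1), $H_{mn}$ is a multiple of
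$$\frac{\kappa^{m+n}[a]_{m+n}}{\sqrt{m!\,[a]_m\,n!\,[a]_n}}$$
for some $\kappa>0$. The diagonal entries are of order $(2\kappa)^{2j}j^{-1/2}$. Boundedness gives $\kappa\le\frac12$. If $\kappa<\frac12$, the positive operator $H$ is trace class and has an eigenbasis. So $\kappa=\frac12$, which is (II).

**The case $\ell=2$.** Here $A,C>0$, $D<0$ and $D^2=4AC$. Normalize so that
$$A_j=(j+b)(j+c),\qquad C_j=j(j+a-1),\qquad D_j=-2j^2+D'j.$$
Put $s=b+c$ and $\eta=s-a$. Then $F_0=-2$ and $F_1=D'+a+s+1$, so $D'=1-a-s$.

Equation (6) with $k=0$ now says that
$$(n+s)h_{n+1}-(n+a)h_n=\chi$$
is independent of $n\ge0$. By (1), $w_n^2\asymp n^{\eta-1}$. Since $He_0\in\ell^2$, we have $\sum n^{\eta-1}h_n^2<\infty$. By (M1), $h$ is not eventually constant.

If $\eta=0$, then $h_n\sim\chi\log n$ with $\chi\ne0$, and the sum diverges. So $\eta\ne0$, and for large $n$
$$h_n=\frac\chi\eta+\chi'\,\frac{\Gamma(n+a)}{\Gamma(n+s)},\qquad\chi'\ne0.$$
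The sum converges only if $\eta>0$ and $\chi=0$.

Hence $r_n=(n+a)/(n+s)$ for all $n\ge0$. By (M3), $0<a/s<1$, and with $\eta>0$ this gives $0<a<s$. Finally $abc=A_0C_1>0$, so $b,c$ are positive or complex conjugate. By (1), $H$ is a multiple of $B(a,b,c)$, which is (I).

### 5.4 Case (E)

Both $\varepsilon_j^2$ and $D_j$ are Laurent polynomials in $q^j$. In particular $\varepsilon_j\sim c\kappa^j$ for some $c\ne0$ and $\kappa>0$. The following situations give pure point spectrum.

- If $D_j$ and $D_j/\varepsilon_j$ are both unbounded, (F2) applies.
- If $\kappa>1$ and $D_j/\varepsilon_j$ is bounded, then (12) divided by $\varepsilon_j$ has convergent coefficients. Its characteristic roots have product $1/\kappa<1$. Perron's second theorem [E, §8.2] gives an exponentially decaying solution, so (F1) applies.
- If $\kappa<1$ and $D_j$ is bounded, $J$ is a scalar plus a compact operator.

Therefore $D_j$ is bounded and $\varepsilon_j$ has a finite nonzero limit.

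Write $v_j=\sum_{|l|\le i}Y_l\,q^{lj}$ with $i\in\{1,2\}$. Replacing $q$ by $q^2$ if necessary, we may assume that $Y_{\pm1}$ and $Y_{\pm i}$ are nonzero. By (7), for large $n$,
$$q^{ln}\langle Y_l\rangle_n=\langle Y_{-l}\rangle_n.\tag{13}$$

If $A_j$ contained the term $q^{-ij}$, boundedness of $A_jC_{j+1}$ would make $C_j$ a multiple of $q^{ij}$. This contradicts $C_0=0\ne C_1$. So $C_j$ contains $q^{-ij}$, and $A_j$ is a multiple of $q^{ij}$.

**The case $i=1$.** Normalize so that $\varepsilon_j\to1$, $A_j=q^j$ and $D_j=sq^j$. Then $\varepsilon_j^2$ is a polynomial of degree at most $2$ in $q^j$ that vanishes at $j=-1$. So
$$\varepsilon_j^2=(1-q^{j+1})(1-uq^j),\qquad u<1.$$
Write $s=\beta+\gamma$ and $u=\beta\gamma$. Then (1) gives the weights of (III), and (6) with $k=0$ gives (2).

**The case $i=2$.** Here $Y_1$ has first entry $0$, and $Y_{-1},Y_{-2}$ have the form $(0,0,*)$. By (13) with $l=1$, $r_{n-1}$ is a nonconstant affine function of $q^{-n}$ for large $n$. Since $r_{n-1}>0$, we may rescale so that
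$$r_{n-1}=\rho q^{-n}(1-uq^{n-1})$$
for large $n$, with $u$ real.

Scale $J$ so that $A_j=q^{2j+1}$. Comparing powers of $q^n$ in (13) gives, for some real $s$,
$$Y_1=(0,\,s,\,su/\rho),\qquad Y_{-1}=(0,\,0,\,s\rho),$$
$$Y_2=\big(q,\ u(1+q)/\rho,\ u^2/q\big),\qquad Y_{-2}=(0,\,0,\,q).$$
Define $\beta,\gamma$ by $\beta\gamma=u$ and $\beta+\gamma=s+\rho+u/\rho$. With $\xi=q^j$,
$$A_jC_{j+1}=(1-q\xi)(1-u\xi)(1+\rho\beta\xi)(1+\rho\gamma\xi).\tag{14}$$
Indeed, on both sides the coefficients of $1,\xi,\xi^3,\xi^4$ are $1,\ \rho s,\ q\rho su,\ q^2u^2$, and both sides vanish at $\xi=1/q$.

The sequence $h_n^*=q^{-n^2/2}(u)_n$ has no zeros, by (14). It satisfies (13) for all $n\ge1$, and hence satisfies (6). It is proportional to $h_n$ for large $n$. Because $C_n\ne0$, equation (6) with $k=0$ determines $h_{n-1}$ from $h_n$ and $h_{n+1}$. So $h$ is proportional to $h^*$ for all $n$, and in particular $u<1$.

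At $j=0$, (14) now gives $(1+\rho\beta)(1+\rho\gamma)>0$. The two factors cannot both be negative, since $\beta\gamma<1$. So $(\beta,\gamma,-\rho)$ is admissible. By (1), $w_j$ is proportional to $q^{j^2}/\sqrt{(q,\beta\gamma,-\rho\beta,-\rho\gamma)_j}$. This is (IV). ∎

**Proof of Corollary 6.** The proof above identifies $w_j$ up to a factor $c\kappa^j$. In (II)–(IV), $w_{j+1}/w_j\to0$. In (I), this ratio is constant only if $(j+b)(j+c)=(j+1)(j+a)$ for all $j$. Then $H$ is a multiple of $B(a,a,1)=\big(1/(m+n+a)\big)$. ∎

## 6. Scope

Theorems 4 and 5 assume total positivity, and not every parameter choice in (III) and (IV) is claimed to be totally positive. For operators with pure point spectrum, Theorem 4 restricts the form of the weights and of $J$ but does not give the eigenvalues.

The quantum Hilbert matrix $Q$ is a weighted Cauchy matrix. The spectral problem for the compact Hankel matrix $\big(q^{m+n}/(1-q^{m+n+1})\big)$ singled out in [SS4] is not solved here.
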